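# Perfect norms: a five-point characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A norm on $\mathbb R^n$ is perfect if every diametrically complete set has constant width. The problem of characterizing these norms goes back to Eggleston (1965). We prove that, in every dimension, a norm is perfect if and only if it satisfies an intersection condition on five unit balls. Equivalently, every five-point set of diameter 1 lies in a body of constant width 1. The number five is optimal for every $n\ge4$. For polyhedral norms we give an explicit necessary and sufficient condition on the facets of the unit ball. We also show that the largest diameter–width ratio of a complete set is $\lceil n/2\rceil$, and that a complete and reduced body need not have constant width.

## 1. Introduction

Let $X$ be an $n$-dimensional real normed space with closed unit ball $B$. A bounded set is *complete* if every proper superset has larger diameter. A convex body $K$ has *constant width* $d$ if $K-K=dB$. Bodies of constant width are complete. The space, or its norm, is *perfect* if the converse holds.

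### Previous results

Euclidean spaces and all normed planes are perfect. Eggleston [6] showed that many three-dimensional spaces are not. The problem of characterizing perfect norms [6, 4, 11] is described as a major open question by Brandenberg, von Dichter and González Merino [1], and again by von Dichter and Runge [5]. The main partial results are the following.

* The ball $B$ is *generating* if every nonempty intersection of its translates is a Minkowski summand of $B$. By work of Maehara, Sallee and Polovinkin, this implies that the norm is perfect. Karasev [7] showed that it suffices to test intersections of two translates. For strictly convex norms the generating property is also necessary. See [7, 11] for these results.
* Generating polytopes are characterized by their facet normals, by results of McMullen, Schneider and Shephard [10] and Bui [3].
* A perfect polyhedral ball in dimension three is simple [6]. In higher dimensions, two of its facets cannot meet in a single vertex [2]. Moreno and Schneider [11] obtained further necessary conditions.
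* Perfectness is reformulated in [2] as a linearity property of the minimal width, required of all convex bodies and all their completions.

### New results

Our main theorem applies to all norms, with no regularity assumption.

**Theorem 1.** *The following are equivalent.*

*(a) $X$ is perfect.*

*(b) Every set of at most five points and of diameter at most $1$ lies in a body of constant width $1$.*

*(c) If $x_1,\dots,x_5$ have mutual distances at most $1$ and $\|z\|\le1$, then the unit balls with centres $x_1+z,\ x_2+z,\ x_3,\ x_4,\ x_5$ have a common point.*

*(d) Let $\|x\|\le1$ and $L=B\cap(x+B)$. For every closed half-space $H\supset L$ and every (possibly degenerate) triangle $T\subset L$ of diameter at most $1$, some translate $B'$ of $B$ satisfies $T\subset B'\subset H$.*

*For every $n\ge4$, five cannot be replaced by four in (b). For $n=3$ the optimal number is four.*

Helly's theorem gives (b) with $n+1$ points. The content of the theorem is that the number does not grow with the dimension. It is analogous to Lindenstrauss's theorem that the $4.2$ intersection property of balls implies the $m.2$ property for all $m$ [9].

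Now let $B$ be a polytope. Let $\Phi=-\Phi$ be the vertex set of the dual ball, so that the facets of $B$ are $F_u=\{x\in B:u(x)=1\}$, $u\in\Phi$.

Call $I\subset\Phi$ *close* if there are points $z_u\in F_u$, $u\in I$, with mutual distances strictly less than $1$. A *crossing* is a pair of disjoint sets $I,J\subset\Phi$ with $|I|,|J|\ge2$ such that $I\cup J$ is minimally linearly dependent, with relation
$$\sum_{u\in I}\lambda_u u=\sum_{w\in J}\lambda_w w,\qquad \lambda_u,\lambda_w>0. \tag{1}$$

**Theorem 2.** *A polyhedral norm is perfect if and only if it has no crossing $(I,J)$ in which both $I$ and $J$ are close. Every perfect polyhedral unit ball is simple.*

In dimension three the criterion reads as follows. Whenever four facet normals span the edges of a pointed four-sided cone, the two facets belonging to at least one of the diagonals are at distance at least $1$.

Two further results concern spaces that are not perfect. Write $h_K$ for the support function and
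$$\omega(K)=\min_{\|u\|=1}\bigl(h_K(u)+h_K(-u)\bigr)$$
for the minimal width. Richter [12] proved that $\operatorname{diam}K/\omega(K)\le(n+1)/2$ for complete $K$, which is sharp for odd $n$. For even $n$, [1] lowered this bound by an amount of order $n^{-4}$, for the larger class of pseudo-complete sets. We find the exact constant for complete sets.

**Theorem 3.** *Every complete body satisfies $\operatorname{diam}K\le\lceil n/2\rceil\,\omega(K)$. This is sharp for every $n$.*

A body is *reduced* if every convex body properly contained in it has smaller minimal width. The next theorem answers the title question of [2].

**Theorem 4.** *For every $n\ge3$, some $n$-dimensional normed space contains a complete and reduced polytope that is not of constant width.*

The proofs of Theorems 1 and 2 translate perfectness into an inequality for flows with values in $X^*$, and then study a worst violation of that inequality. The use of extreme zero-sum families of functionals is borrowed from Lima's approach to intersection properties of balls [8].

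### Conventions

A set is *small* if its diameter is at most $1$. Put $B(S)=\bigcap_{s\in S}(s+B)$, and let $\mathcal W$ be the family of bodies of constant width $1$.

The complete sets of diameter $1$ are the maximal small sets, and they satisfy $K=B(K)$. Every small set lies in a maximal one. Hence $X$ is perfect if and only if every small set lies in a member of $\mathcal W$.

We write $F(K,u)$ for the set of maximizers of $u$ on $K$, $\operatorname{pos}$ for the positive hull, and $[N]=\{1,\dots,N\}$.

## 2. Flows

A *system* is a finite family $v=(v_i)$ in $X^*$ with $\sum v_i=0$. Let $H_N$ be the space of systems indexed by $[N]$, with the norm $|v|=\sum\|v_i\|$. For a set $I$ of indices put
$$v_I=\sum_{i\in I}v_i,\qquad E_I(v)=|v|-\|v_I\|.$$
Then $E_I(v)=E_{I^c}(v)\ge|v|/2$.

A *flow* for $v$ is a family $f_{ij}=-f_{ji}\in X^*$ with $\sum_jf_{ij}=v_i$ for all $i$. Its *cost* is $\sum_{i<j}\|f_{ij}\|$. Let $C(v)$ be the least cost of a flow for $v$. The *star* with centre $k$ is the flow with $f_{ik}=v_i$ for $i\neq k$ that vanishes on all edges not containing $k$.

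An antisymmetric family $f$ is a flow for $v$ exactly when
$$\sum_i v_i(x_i)=\sum_{i<j}f_{ij}(x_i-x_j)\quad\text{for all }(x_i). \tag{2}$$
Apply the Hahn–Banach theorem to the subspace $\{(x_i-x_j)_{i<j}\}$ of an $\ell_\infty$-sum of copies of $X$. This gives
$$C(v)=\max\Bigl\{\sum_i v_i(x_i):\{x_i\}\text{ is small}\Bigr\}. \tag{3}$$
Thus $C$ is convex and homogeneous, and it is unaffected by zero entries. Define
$$\kappa_N=\max\{C(v)/E_I(v):0\ne v\in H_N,\ I\subset[N]\}.$$
These numbers are nondecreasing in $N$. If $|I|\le1$ or $|I^c|\le1$, a star shows that $C(v)\le E_I(v)$.

**Lemma 5.**

*(i) Fix $I\subset[N]$. Then $C\le E_I$ on $H_N$ if and only if, for every small set $\{x_1,\dots,x_N\}$ and every $z\in B$, the unit balls with centres $x_i+z$ $(i\in I)$ and $x_i$ $(i\notin I)$ have a common point.*

*(ii) If every small set of at most $N$ points lies in a member of $\mathcal W$, then $\kappa_N\le1$.*

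*(iii) If $\kappa_{n+1}\le1$, then $X$ is perfect.*

*Proof.* (i) Unit balls with centres $y_1,\dots,y_N$ meet exactly when $(y_i)$ has distance at most $1$ from the diagonal of $\ell_\infty^N(X)$. The annihilator of the diagonal is $H_N$. So the balls meet exactly when $\sum v_i(y_i)\le|v|$ for all $v\in H_N$. Insert the given centres and maximize over $(x_i)$ and $z$. By (3), the condition becomes $C(v)+\|v_I\|\le|v|$.

(ii) If all $x_i$ lie in $K\in\mathcal W$, write $z=y'-y$ with $y,y'\in K$. Then $y'$ lies in all the balls in (i).

(iii) Let $K$ be a maximal small set and let $z\in B$. By (i) and Helly's theorem, all the balls $x+B$ and $x+z+B$ with $x\in K$ have a common point. Since $B(K)=K$, this gives $K\cap(K+z)\ne\emptyset$. Hence $K-K=B$. ∎

Call a finite family $(v_i)_{i\in I}$ in $X^*$ *rigid* if the following holds: after adjoining the entry $v_*=-v_I$, the star with centre $*$ is the only flow of cost at most $\sum_{i\in I}\|v_i\|$.

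For a rigid family, (3) with $x_*=0$ gives points $z_i$ such that
$$\{0\}\cup\{z_i:i\in I\}\text{ is small},\qquad v_i(z_i)=\|v_i\|. \tag{4}$$
Conversely, if (4) holds with $\|z_i-z_j\|<1$ for all $i,j\in I$, then the family is rigid. Indeed, by (2), a flow with $f_{ij}\neq0$ for some $i,j\in I$ then costs more than $\sum_{i\in I}\|v_i\|$.

When $\kappa_N>1$, call $(v,I)$ *critical* if $0\neq v\in H_N$ and $C(v)=\kappa_NE_I(v)$. In that case $2\le|I|\le N-2$, and $(v,I^c)$ is also critical. Let $v/T$ denote the system in which the entries indexed by $T$ are replaced by the single entry $v_T$, with index $*$.

**Lemma 6 (contraction).** *Let $(v,I)$ be critical and $\emptyset\ne T\subset I^c$. If $f$ is a flow for $v/T$ of cost at most $E_I(v/T)$, then $f$ is the star with centre $*$, and $(v,T)$ is critical. In particular, $(v_i)_{i\in I}$ is rigid.*

*Proof.* Let $r$ be the total cost of the edges not containing $*$. Define $w\in H_N$ by $w_i=f_{i*}$ for $i\notin T$ and $w_i=v_i$ for $i\in T$. The edges not containing $*$ form a flow for $v-w$, so $C(v-w)\le r$. Also
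$$E_T(w)=\operatorname{cost}(f)-r+\sum_{i\in T}\|v_i\|-\|v_T\|\le E_I(v)-r.$$
With $\kappa=\kappa_N>1$ we obtain
$$\kappa E_I(v)=C(v)\le r+C(w)\le r+\kappa E_T(w)\le\kappa E_I(v)-(\kappa-1)r.$$
Hence $r=0$, $w=v$, and $C(v)=\kappa E_T(v)$. For the last assertion take $T=I^c$, for which $E_I(v/T)=\sum_{i\in I}\|v_i\|$. ∎

In any normed space, call a decomposition $p=a+b$ *additive* if $\|p\|=\|a\|+\|b\|$. Call $p\ne0$ *extreme* if $p/\|p\|$ is an extreme point of the unit ball. Equivalently, both terms of every additive decomposition of $p$ are nonnegative multiples of $p$.

**Lemma 7 (splitting).** *Let $(v_i)_{i\in I}$ be rigid, let $\kappa_{|I|+2}\le1$, and let $v_I=a+b$ be additive. Then there are additive decompositions $v_i=a_i+b_i$ with $\sum a_i=a$ and $\sum b_i=b$.*

*Proof.* Adjoin the entries $-a$ and $-b$. Since $\kappa_{|I|+2}\le1$, the resulting system has a flow of cost at most $\sum\|v_i\|$. Let $a_i,b_i$ be its values on the edges from $i$ to the two new indices, and let $m$ be its value on the edge between them.

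Identifying the two new indices does not increase the cost. By rigidity, the flow therefore vanishes on all edges inside $I$. Thus $v_i=a_i+b_i$ and
$$\|m\|+\sum(\|a_i\|+\|b_i\|)\le\sum\|v_i\|.$$
So the decompositions are additive and $m=0$. The latter gives $\sum a_i=a$ and $\sum b_i=b$. ∎

## 3. The equivalences in Theorem 1

Clearly (a) implies (b). By Lemma 5, (b) implies $\kappa_5\le1$, and $\kappa_5\le1$ is equivalent to (c).

To compare (c) and (d), translate so that $x_1=0$. Put $L=B\cap(x_2+B)$ and $T=\operatorname{conv}\{x_3,x_4,x_5\}$. Condition (c) says that $B\subset L-B(T)$. In terms of support functions, this says that for every $u\in X^*$ there is $y\in B(T)$ with $u(y)+\|u\|\le h_L(u)$. That is (d), with $B'=y+B$.

It remains to show that $\kappa_5\le1$ implies $\kappa_N\le1$ for all $N$, since Lemma 5(iii) then gives (a). Suppose not, and let $N\ge6$ be least with $\kappa=\kappa_N>1$.

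Fix a set $I$ that occurs in a critical pair. The convex function $C(v)+\kappa\|v_I\|$ has maximum $\kappa$ on the unit ball of $H_N$, and it attains this maximum at an extreme point $v$. Then $(v,I)$ is critical. By the minimality of $N$, every $v_i$ is nonzero.

If $\sum t_iv_i=0$, the two systems $\bigl(\frac12(1\pm\varepsilon t_i)v_i\bigr)_i$ form an additive decomposition of $v$ for small $\varepsilon$. Hence all $t_i$ are equal. Therefore
$$\text{any }N-1\text{ of the }v_i\text{ are linearly independent.} \tag{5}$$

**Step 1. The pair $(v,T)$ is critical whenever $2\le|T|\le N-2$.**

Suppose that $(v,I')$ is critical, $T\cap I'=\emptyset$ and $|T|\ge2$. The system $v/T$ has fewer than $N$ entries, so it has a flow of cost at most $E_{I'}(v/T)$. By Lemma 6, $(v,T)$ is critical.

In particular, some two-element set is critical. Any two two-element sets are both disjoint from a third, so all of them are critical. Every $T$ in the stated range is disjoint from one of them. This proves the claim.

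Consequently, for all such $T$, the family $(v_i)_{i\in T}$ is rigid, and $\|v_T\|$ has one and the same value $c$. By (5), $c>0$.

**Step 2. If $|T|=3$, then $v_T$ is extreme in $X^*$.**

Let $v_T=a+b$ be additive. Then $v_{T^c}=(-a)+(-b)$ is additive too. Since $N\ge6$, both $|T|+2$ and $|T^c|+2$ are at most $N-1$. So Lemma 7 applies to both $T$ and $T^c$. It gives additive decompositions $v_i=a_i+b_i$ for all $i\in[N]$, with
$$\sum_{i\in T}a_i=a,\qquad\sum_{i\notin T}a_i=-a.$$
Thus $v=(a_i)+(b_i)$ is an additive decomposition in $H_N$. As $v$ is extreme, both terms are nonnegative multiples of $v$. Hence $a$ and $b$ are nonnegative multiples of $v_T$.

**Step 3. There is $y\in B$ with $v_{123}(y)=v_{124}(y)=c$.**

Here $v_{123}$ means $v_{\{1,2,3\}}$, and so on. Since $4\le N-2$, the family $(v_1,\dots,v_4)$ is rigid. Take $z_1,\dots,z_4$ as in (4), and take $z\in B$ with $v_{12}(z)=c$. By (c), the unit balls with centres
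$$z_1+z,\quad z_2+z,\quad z_3,\quad z_4,\quad 0$$
have a common point $y$. Then $v_i(y)\ge v_i(z)$ for $i=1,2$, and $v_i(y)\ge0$ for $i=3,4$. So $v_{123}(y)\ge c$ and $v_{124}(y)\ge c$. Equality holds because $y\in B$.

**Step 4. The contradiction.**

By Step 3, the two-term family $(v_{123},v_{124})$ is rigid: take both points in (4) equal to $y$. Its sum has norm $2c$. By Step 1, the right side of
$$v_{123}+v_{124}=v_{12}+v_{1234}$$
is therefore an additive decomposition of this sum. Apply Lemma 7. Since $v_{123}$ and $v_{124}$ are extreme, we obtain
$$v_{12}=\alpha\,v_{123}+\beta\,v_{124}$$
for some scalars $\alpha,\beta$. This contradicts (5). ∎

## 4. Optimality in Theorem 1, and proof of Theorem 3

Let $X_n=\{x\in\ell_\infty^{n+1}:\sum x_i=0\}$ and
$$K_s=\Bigl\{x\in[0,1]^{n+1}:\sum x_i=s\Bigr\}.$$
We identify $K_s$ with its translates in $X_n$.

The simplex $K_1$ is a maximal small set, since each coordinate ranges over all of $[0,1]$ on it. For $k=\lceil n/2\rceil$, the functional $x_1+\dots+x_k$ has norm $k$ on $X_n$ and ranges over $[0,1]$ on $K_1$. Hence
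$$\omega(K_1)\le1/\lceil n/2\rceil. \tag{6}$$
In particular, $X_n$ is not perfect for $n\ge3$.

**Optimality in Theorem 1.** Let $n\in\{3,4\}$. We show that every small set $S\subset X_n$ of at most $n$ points lies in a member of $\mathcal W$.

First, $K_s\in\mathcal W$ for $2\le s\le n-1$. Indeed, let $z\in B$. As $z$ has at most five coordinates, its positive and negative parts satisfy $\sum z_i^+=\sum z_i^-\le2$. So we can choose $y_i\in[z_i^-,1-z_i^+]$ with $\sum y_i=s$. Then $y$ and $y+z$ both lie in $K_s$.

Let $m_i$ and $M_i$ be the minimum and maximum of the $i$th coordinate on $S$. Two of the $n+1$ maxima are attained at the same point $x\in S$. Hence
$$\sum M_i=\sum(M_i-x_i)\le n-1.$$
Similarly, $-\sum m_i\le n-1$. For any choice of $l_i\in[M_i-1,m_i]$ we have $S-l\subset K_s$, where $s=-\sum l_i$. The possible values of $s$ form the interval $[-\sum m_i,\ n+1-\sum M_i]$, which meets $[2,n-1]$. This proves the claim.

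So three points do not suffice for $n=3$, and four do not suffice for $n=4$. For $n>4$, use $X_4\oplus_\infty\ell_\infty^{n-4}$ and take products of the above bodies with unit cubes. For $n=3$, four points suffice by Lemma 5. This completes the proof of Theorem 1. ∎

**Proof of Theorem 3.** Let $K$ be complete of diameter $1$, let $k=\lceil n/2\rceil$, and let $\|z\|\le1/k$. It suffices to show that $K\cap(K+z)\ne\emptyset$. Since $K=B(K)$, Helly's theorem reduces this to showing that any $n+1$ unit balls with centres in $K\cup(K+z)$ meet.

Assign each centre to $K$ or to $K+z$. One of the two groups has $m\le k$ members. By symmetry, assume that these are $x_1+z,\dots,x_m+z$, with $x_i\in K$.

If $m=0$, any point of $K$ lies in all the balls. Otherwise let $y$ be the average of $x_1,\dots,x_m$. It lies in $K$, hence in every unit ball centred in $K$, and
$$\|y-x_i-z\|\le\frac{m-1}{m}+\frac1k\le1.$$
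Sharpness follows from (6). ∎

## 5. Polyhedral norms: proof of Theorem 2

### 5.1 A norm that is not perfect has a crossing with close sides

Here $\kappa=\kappa_{n+1}>1$. Take a critical pair $(v,I)$. Write each $v_i$ as a sum of positive multiples of members of $\Phi$, with norms adding up to $\|v_i\|$. Replace $v_i$ by these summands, keeping them on the same side of the partition $(I,I^c)$. This preserves $|v|$ and $v_I$, and by (3) it does not decrease $C(v)$.

Decompose $(1,\dots,1)$ into extreme rays of the cone $\{t\ge0:\sum t_iv_i=0\}$. This expresses $v$ as a sum of systems $(t_iv_i)$, each supported on a minimally dependent subfamily. The norm $|\cdot|$ is additive on this sum, while $v\mapsto C(v)+\kappa\|v_I\|$ is subadditive. So one summand satisfies $C\ge\kappa E_I$.

That summand has at most $n+1$ nonzero entries, so it is critical after the zero entries are deleted. Call it $v$ again. Both sides of the partition have at least two elements. The normalized vectors $v_i$ $(i\in I)$ and $-v_j$ $(j\notin I)$ therefore form a crossing. By Lemma 6, both families are rigid.

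It remains to pass from rigid to close. Consider the linear program
$$\max\sum_{i\in I}v_i(z_i)\quad\text{subject to}\quad a(z_i)\le1,\quad a(z_i-z_j)\le1\qquad(a\in\Phi,\ i<j).$$
By (4) its value is $\sum_{i\in I}\|v_i\|$. Any optimal dual solution $(\alpha_{ia},\beta_{ija})\ge0$ has this total mass. It defines a flow
$$f_{i*}=\sum_a\alpha_{ia}a,\qquad f_{ij}=\sum_a\beta_{ija}a,$$
whose cost is at most that mass. By rigidity $f_{i*}=v_i$. So the $\alpha_{ia}$ use up the whole mass, and all $\beta_{ija}$ vanish.

By strict complementarity in linear programming, some optimal primal solution satisfies all the constraints $a(z_i-z_j)\le1$ strictly. Optimality gives $v_i(z_i)=\|v_i\|$. Hence this side of the crossing is close. The same argument applies to the other side. ∎

### 5.2 Two lemmas on perfect polyhedral norms

In Sections 5.2 and 5.3 the norm is polyhedral and perfect, so $\kappa_N\le1$ for all $N$. For a vertex $g$ of $B$, put $\sigma(g)=\{a\in\Phi:a(g)=1\}$. The points $z_u$ that witness closeness are always chosen in the relative interiors of their facets.

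**Lemma 8.** *Let $I$ be close, and let $M\subset\Phi$ be a set whose facets have a common point. If a strictly positive combination of $M$ lies in $\operatorname{pos}I$, then $M\subset\operatorname{pos}I$. Consequently, $B$ is simple.*

*Proof.* Write $\sum_{a\in M}\mu_aa=\sum_{u\in I}t_uu$ with $\mu_a>0$ and $t_u\ge0$. The family $(t_uu)$ is rigid, and splitting off one term $\mu_aa$ from the left side is additive. Since every $u$ is extreme, Lemma 7 gives $\mu_aa\in\operatorname{pos}I$.

Suppose that $\sigma(g)$ is linearly dependent. Separating the signs in a relation gives disjoint sets $I,M\subset\sigma(g)$ with a common strictly positive combination. Evaluation at $g$ shows that both are nonempty. The set $I$ is close, since its facets share the point $g$. So $M\subset\operatorname{pos}I$, and evaluation at $g$ gives $M\subset\operatorname{conv}I$. This is impossible for vertices of the dual ball. ∎

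Let $\mathcal W_I$ be the family of those $K\in\mathcal W$ on which the members of $I$ have a common maximizer.

**Lemma 9.** *Let $I$ be close and $V=\operatorname{span}I$. If $\sum_{a\in\Phi}c_ah_K(a)=0$ for all $K\in\mathcal W_I$, then $c_w=c_{-w}$ for every $w\in\Phi\setminus V$.*

*Proof.* Put $S=\{0\}\cup\{-z_u:u\in I\}$. Every $K\in\mathcal W$ containing $S$ belongs to $\mathcal W_I$, with common maximizer $0$.

For a sufficiently small ball $D$ about $0$ in $V^\perp\subset X$, the set $S+D$ is small. Extend it to $K_0\in\mathcal W$. Then $K_0+D\subset B(S)$.

Given $a\in\Phi$, choose $y,y'\in K_0$ with $y'-y\in\operatorname{relint}F_a$. Let $U$ be a sufficiently small neighbourhood of $y'$ in $(K_0+D)\cap(y'+\ker a)$. Then $S\cup\{y\}\cup U$ is small. Extend it to $K_a\in\mathcal W$, and note that $U\subset F(K_a,a)$. There are two cases.

* If $a\in V$, then $U$ contains a neighbourhood of $y'$ in $y'+V^\perp$.
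* If $a\notin V$, the body $K_0+D$ has points strictly on both sides of $y'+\ker a$. Hence $\dim U=n-1$.

Let $K\in\mathcal W$ be the Minkowski average of $K_0$ and all the $K_a$. It contains $S$ and a neighbourhood of $0$ in $V^\perp$. Fix $w\in\Phi\setminus V$. Then $F(K,w)$ is a facet of $K$. Moreover, $w$ is nonconstant on each face $F(K,a)$ with $a\in\Phi\setminus\{\pm w\}$, and also on $\bigcap_{u\in I}F(K,u)$.

Define $K'=\{x:a(x)\le h'_a\text{ for all }a\in\Phi\}$, where
$$h'_{w}=h_K(w)+\delta,\qquad h'_{-w}=h_K(-w)-\delta,\qquad h'_a=h_K(a)\ \text{ otherwise}.$$
For small $\delta>0$, each of the faces on which $w$ was just seen to be nonconstant still meets $K'$. The bounds for $\pm w$ are attained as well. For $-w$ this is clear. For $w$, all other inequalities are strict at a relative interior point of $F(K,w)$.

Thus $h_{K'}(a)=h'_a$ for all $a\in\Phi$, and $I$ has a common maximizer on $K'$. Since $h'_a+h'_{-a}=1$ for all $a$, the set $K'$ is a maximal small set. By perfectness, $K'\in\mathcal W_I$. Subtracting the identities for $K'$ and $K$ gives $c_w=c_{-w}$. ∎

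We also need the following notation. If $K\in\mathcal W$, each vertex $g$ of $B=K+(-K)$ can be written as $g=g_K+g_{-K}$, with $g_{\pm K}\in\pm K$. Every $a\in\sigma(g)$ is maximized on $K$ at $g_K$, and on $-K$ at $g_{-K}$.

### 5.3 A perfect norm has no crossing with close sides

Suppose that $(I,J)$ is such a crossing. Put $V=\operatorname{span}I$ and $W=\operatorname{span}J$. By minimal dependence, $V\cap W$ is the line spanned by the vector (1).

That vector is a strictly positive combination of normals of facets with a common point. By Lemma 8, these normals lie on the ray $\operatorname{pos}I\cap\operatorname{pos}J$. So, after rescaling, the vector (1) is a member $u_0$ of $\Phi$. Write $F_0=F_{u_0}$.

We shall find a face of $F_0$ that is a product, and use it to construct a small set contained in no member of $\mathcal W$. Every statement below about $I$ and $V$ has a counterpart for $J$ and $W$.

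**Step 1. For each $u\in I$ there is $u'=\alpha u+\beta u_0\in\Phi$, with $\alpha>0$ and $\beta\ge0$, such that $F(F_0,u)=F_0\cap F_{u'}$.**

We first show that $\{u_0,u\}$ is close. Take $K\in\mathcal W$ containing $0$ and, for each $a\in I$, a neighbourhood of $z_a$ in $F_a$. All $a\in I$ are nonnegative on $K$.

Write any $x\in F_0$ as $y'-y$ with $y,y'\in K$. Then $y$ minimizes $u_0$ on $K$, so $y\in V^\perp$. Hence $y'\in F_0$ and $u(x)=u(y')\ge0$. Since $u$ is nonconstant on $F_0$, we can choose $x$ so that $u(y')>0$.

If $\|z_u-y'\|=1$, some $m\in\Phi$ satisfies $m(z_u-y')=1$. Then $m$ is maximized on $K$ at $z_u$, which forces $m=u$. This gives $u(y')=0$, a contradiction. So $\{u_0,u\}$ is close.

For small $\varepsilon>0$, the functional $u_0+\varepsilon u$ exposes the face $F(F_0,u)$ of $B$. It is therefore a strictly positive combination of the normals of the facets containing that face. By Lemma 8, these normals are independent and lie in $\operatorname{pos}\{u_0,u\}$. So they are $u_0$ and one further normal $u'$, as claimed.

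It follows from (1) that
$$u_0\in\operatorname{pos}\{u':u\in I\}\cap\operatorname{pos}\{w':w\in J\}. \tag{7}$$

**Step 2. A product face.**

Let $g$ be a vertex of $F_0$ and let $K\in\mathcal W_I$. The point $g_K$ maximizes $u_0$ on $K$. Since $I$ has a common maximizer, (1) shows that $g_K$ maximizes every $u\in I$.

Expand $u=\sum_{a\in\sigma(g)}c_aa$ in the basis $\sigma(g)$. Then $h_K(u)=\sum c_ah_K(a)$ for all $K\in\mathcal W_I$. By Lemma 9, $c_a=0$ for $a\notin V$. Hence $\sigma(g)\cap V$ is a basis of $V$. Likewise, $\sigma(g)\cap W$ is a basis of $W$. These bases share only $u_0$, so the size of
$$R(g)=\sigma(g)\setminus(V\cup W)$$
does not depend on $g$.

Fix $g$, put $R=R(g)$, and define
$$G=F_0\cap\bigcap_{a\in R}F_a,\qquad P=(W\cup R)^\perp,\qquad Q=(V\cup R)^\perp.$$
Since $B$ is simple, $\operatorname{aff}G=g+(P\oplus Q)$. Restriction to $P$ identifies $V/\mathbb Ru_0$ with $P^*$.

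Every vertex $e$ of $G$ has $R(e)\supset R$, hence $R(e)=R$. So all facets of $B$ that meet $G$ have normals in $R\cup V\cup W$. Therefore
$$G=g+A+A',$$
where
$$A=\{p\in P:a(g+p)\le1\text{ for all }a\in\Phi\cap V\},$$
and $A'\subset Q$ is defined in the same way from $W$.

Each $x\in F_0$ agrees on $V$ with a point $g+p$, $p\in P$, and then $p\in A$. So $F_{u'}$ meets $G$ for every $u\in I$. By simplicity it meets $G$ in a facet. Thus $F(A,u)$ is a facet of $A$. Choose $p_u$ in its relative interior. In the same way, choose $q_w\in\operatorname{relint}F(A',w)$ for $w\in J$.

**Step 3. The points $p_u$, $u\in I$, have mutual distances less than $1$.**

Let $e$ be a vertex of the face $g+A$ of $B$. Then $\sigma(e)\setminus V=\sigma(g)\setminus V$, and all members of this set vanish on $P$. For $K\in\mathcal W_I$, the point $e_K$ maximizes every member of the basis $I\cup(\sigma(g)\setminus V)$. So it does not depend on $e$. Consequently
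$$e-e'=e_{-K}-e'_{-K} \tag{8}$$
for any two vertices $e,e'$ of $g+A$. In particular, $A$ is small.

Suppose that $m(p_{u_1}-p_{u_2})=1$ for some $m\in\Phi$ and $u_1,u_2\in I$. Then $m$ is maximized on $A$ at $p_{u_1}$ and minimized at $p_{u_2}$. So the two facets of $A$ are parallel, which means that $u_1,u_2$ are dependent modulo $u_0$. By (1), this forces $I=\{u_1,u_2\}$. Thus $g+A$ is a segment with endpoints $e_i=g+p_{u_i}$.

By (8), $m$ is maximized on $-K$ at $(e_1)_{-K}$ for every $K\in\mathcal W_I$. Expanding $m=\sum_{a\in\sigma(e_1)}c_aa$, we get
$$h_K(-m)=\sum_{a\in\sigma(e_1)}c_ah_K(-a)\qquad(K\in\mathcal W_I).$$
If $m\notin V$, then neither $m$ nor $-m$ belongs to $\sigma(e_1)$, because $m$ does not vanish on $P$. This contradicts Lemma 9. Hence $m=\alpha u_1-\beta u_2$ for some real $\alpha,\beta$.

Put $z_i=z_{u_i}$, $\xi=e_1-e_2$ and $\zeta=z_1-z_2$. Then $m(\xi)=1$ and $\|\zeta\|<1$. From $u_1(z_1)\ge u_1(e_1)$ and $u_0(z_1)\le u_0(e_1)$ we get $u_2(z_1)\le u_2(e_1)$. The same holds with the indices $1,2$ exchanged. Therefore
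$$0<u_1(\xi)\le u_1(\zeta)<1,\qquad 0<-u_2(\xi)\le-u_2(\zeta)<1.$$
In particular, $u_1(z_2)>0$ and $u_2(z_1)>0$. Each of the following cases contradicts $m(\xi)=1$.

* If $\alpha,\beta>0$, then $m(\xi)\le m(\zeta)<1$.
* If $\beta\le0$, then $\alpha\le m(z_1)\le1$, so $m(\xi)\le\alpha u_1(\xi)<1$.
* If $\alpha\le0$, then $\beta\le-m(z_2)\le1$, so $m(\xi)\le-\beta u_2(\xi)<1$.

This proves Step 3. The same argument applies to the points $q_w$.

**Step 4. The contradiction.**

Choose $d\in R^\perp$ with $u_0(d)=-1$, and put $g^t=g+td$. Choose $p_u^t\in P$ and $q_w^t\in Q$, tending to $p_u$ and $q_w$ as $t\to0$, such that
$$u'(g^t+p_u^t)=1,\qquad w'(g^t+q_w^t)=1.$$

By simplicity, the only facet inequalities of $B$ that are tight at $g+p_u+q_w$ are those of $R\cup\{u_0,u',w'\}$. For $t>0$, all of these hold at $g^t+p_u^t+q_w^t$. So this point lies in $B$ for small $t>0$. Together with Step 3, this shows that
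$$S=\{-p_u^t:u\in I\}\cup\{g^t+q_w^t:w\in J\}$$
is small.

Every $x\in B(S)$ satisfies $u'(x)\le u'(g^t)$ for $u\in I$, and $w'(x)\ge0$ for $w\in J$. By (7),
$$0\le u_0(x)\le u_0(g^t)=1-t.$$
Since $\|u_0\|=1$, no member of $\mathcal W$ contains $S$. This contradicts perfectness and proves Theorem 2. ∎

**Example.** Let $n\ge3$ and $n-2<b<n$, and let
$$B=\{x\in[-1,1]^n:|x_1+\dots+x_n|\le b\}.$$
Up to sign and order, the crossings are
$$I=\Bigl\{\tfrac1b\textstyle\sum x_i\Bigr\}\cup\{-x_i:i\in T\},\qquad J=\{x_j:j\notin T\},\qquad1\le|T|\le n-2.$$
If $b\ge n-1$, all coordinates are nonnegative on the facet $\sum x_i=b$, so $I$ is never close. If $b<n-1$, take $T=\{1\}$. The points $(-1,1,\dots,1)$ and $(b-n+1,1,\dots,1)$ show that both sides are close.

So this norm is perfect exactly when $b\ge n-1$. Unlike the generating property, perfectness is not determined by the directions of the facet normals.

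## 6. Proof of Theorem 4

Let $K$ be an $n$-polytope with set of facet normals $\Psi$, and put $D=K-K$. Suppose that for each vertex $v$ there are a functional $\ell_v$ and a point $y_v\in K$ such that
$$F(K,\ell_v)=\{v\},\qquad y_v\in F(K,-\ell_v),\qquad |a(v-y_v)|<h_D(a)\quad(a\in\Psi). \tag{9}$$
Choose $\theta>1$ with $\theta|a(v-y_v)|\le h_D(a)$ for all $a$ and $v$. Take as unit ball
$$B=\theta D\cap\{x:|a(x)|\le h_D(a)\text{ for all }a\in\Psi\}.$$

Then $D\subset B$, and $h_B(a)=h_D(a)$ for $a\in\Psi$. So $K$ has diameter $1$, and adding a point beyond any facet increases the diameter. Thus $K$ is complete.

Also $B\subset\theta D$ and $\theta(v-y_v)\in B$. Hence $\omega(K)=1/\theta<1$, and this minimal width is attained in every direction $\ell_v$. A convex body properly contained in $K$ misses some vertex $v$, so it is strictly narrower in direction $\ell_v$. Thus $K$ is reduced and not of constant width.

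It remains to find a polytope satisfying (9).

**Dimension three.** Let
$$K=\operatorname{conv}\{(\pm1,0,4),\ (\pm2,0,1),\ (0,\pm1,-4),\ (0,\pm2,-1)\}.$$
It is invariant under sign changes of $x_1$ and $x_2$, and under $(x_1,x_2,x_3)\mapsto(x_2,x_1,-x_3)$. The images of
$$5x_2+2x_3\le8,\qquad 3x_1+4x_2+x_3\le7$$
under these symmetries define twelve facets. There are no others, since a $3$-polytope with eight vertices has at most twelve facets.

The two displayed functionals range over $[-13,8]$ and $[-9,7]$ on $K$. So the last condition in (9) says that $x=v-y_v$ satisfies
$$5\max(|x_1|,|x_2|)+2|x_3|<21,\qquad 4\max(|x_1|,|x_2|)+3\min(|x_1|,|x_2|)+|x_3|<16. \tag{10}$$

There are two orbits of vertices. For both representatives below, take the edge midpoint $y_v=(0,-\frac32,-\frac52)$.

| $v$ | $\ell_v$ | range of $\ell_v$ on $K$ | $v-y_v$ |
|---|---|---|---|
| $(0,2,-1)$ | $3x_2+x_3$ | $[-7,5]$ | $(0,\frac72,\frac32)$ |
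| $(1,0,4)$ | $2x_1+3x_2+x_3$ | $[-7,6]$ | $(1,\frac32,\frac{13}2)$ |

In each row, $v$ is the only maximizer of $\ell_v$, and $\ell_v(y_v)=-7$. The left sides in (10) equal $41/2$ and $31/2$ in both cases. So (9) holds.

**Higher dimensions.** Regard $K$ as a subset of $\mathbb R^3\subset\mathbb R^n$, and let
$$\widetilde K=\operatorname{conv}(K\cup\{\pm e_4,\dots,\pm e_n\}),$$
where the $e_i$ are the standard basis vectors. Its facet normals are $a\pm x_4\pm\dots\pm x_n$, where $a$ is a facet normal of $K$ scaled so that $h_K(a)=1$.

Since $h_K(-a)\in\{13/8,\,9/7\}$ exceeds $1$, each such functional has the same range on $\widetilde K$ as $a$ has on $K$. This range has length greater than $2$. So (9) still holds for the old vertices, with the same data. For $v=\pm e_i$ it holds with $y_v=-v$ and $\ell_v=\pm x_i$. ∎
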